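# An elementary proof of the Pozzetti–Sambarino dimension theorem for boundary maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pozzetti and Sambarino bounded the Hausdorff dimension of the concavity points of the boundary map between two locally conformal Anosov representations. They deduced that the Hilbert entropy of a convex projective surface is the dimension of the non-differentiability set of its flag curve. We give a direct proof, based on a Cantor set that is steered to keep the two contraction rates balanced. The proof needs no irreducibility assumption and replaces the bounds by an exact formula.

## 1. Results

Let $\Gamma$ be a non-elementary hyperbolic group with word length $|\cdot|$, and let $\mathbb K\in\{\mathbb R,\mathbb C,\mathbb H\}$. Write $\sigma_1\ge\dots\ge\sigma_N$ for singular values. A representation $\rho:\Gamma\to \mathrm{SL}(N,\mathbb K)$ is *$k$-Anosov* if $\log(\sigma_k/\sigma_{k+1})(\rho\gamma)\ge c|\gamma|-C$ for some $c,C>0$. It is then also $(N-k)$-Anosov, and has boundary maps $\xi^k,\xi^{N-k}$ from $\partial\Gamma$ to the Grassmannians.

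The representation is *locally conformal* if, for some $2\le p\le N-1$, it is $1$-Anosov and $p$-Anosov, $\sigma_2=\sigma_p$ on $\rho(\Gamma)$, and
$$(\xi^1(x)+\xi^1(y))\cap\xi^{N-p}(z)=0\quad\text{for all distinct }x,y,z\in\partial\Gamma. \tag{1}$$
For $p=2$ it is called *$(1,1,2)$-hyperconvex*. Put
$$\xi=\xi^1,\qquad \tau(\gamma)=\log\frac{\sigma_1}{\sigma_2}(\rho\gamma),\qquad d(x,y)=\angle(\xi(x),\xi(y)).$$

Let $\bar\rho$ be a second locally conformal representation, possibly with different $N,p,\mathbb K$, and define $\bar\xi,\bar\tau,\bar d$ likewise. Put $\mathcal G=(\xi,\bar\xi)$ and $\Xi=\bar\xi\circ\xi^{-1}$. The set $\mathcal H^b$ of *$b$-concavity points* consists of those $x\in\partial\Gamma$ for which $\bar d(x,y_k)/d(x,y_k)^b$ stays bounded away from $0$ and $\infty$ along some sequence $y_k\to x$.

For $f:\Gamma\to\mathbb R$ and $A\subset\Gamma$, put
$$h_f(A)=\limsup_{t\to\infty}\frac1t\log\#\{\gamma\in A:f(\gamma)\le t\},\qquad h_f=h_f(\Gamma),\qquad \ell_f(\gamma)=\lim_{n\to\infty}\frac{f(\gamma^n)}n.$$
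Thus $\ell_\tau$ is the logarithmic gap between the first two eigenvalue moduli. The representations are *gap-isospectral* if $\ell_\tau=\ell_{\bar\tau}$. Let $\mathcal C_t(f)$ be the set of conjugacy classes of infinite-order elements with $\ell_f\le t$. The *dynamical intersection* [Bu, BCLS] is
$$I_f(g)=\lim_{t\to\infty}\frac1{\#\mathcal C_t(f)}\sum_{[\gamma]\in\mathcal C_t(f)}\frac{\ell_g(\gamma)}{\ell_f(\gamma)}.$$
Throughout, $\dim$ is Hausdorff dimension.

**Theorem 1.** *Let $\rho,\bar\rho$ be locally conformal, and let $b\in(0,1]$ satisfy $I_\tau(\bar\tau)>b>1/I_{\bar\tau}(\tau)$. Put $h=h_{\max(b\tau,\bar\tau)}$. Then*
$$\dim\mathcal G(\mathcal H^b)=h<\min\{h_{\bar\tau},h_\tau/b\}\le\dim\mathcal G(\partial\Gamma)=\max\{h_\tau,h_{\bar\tau}\}.$$
*Moreover, $\dim\xi(\mathcal H^b)=bh$ and $\dim\bar\xi(\mathcal H^b)=h$.*

Suppose now that $\partial\Gamma$ is a circle and both representations are real and $(1,1,2)$-hyperconvex. Their limit sets are then $C^1$ circles [PSW, ZZ], and $\mathcal G(\partial\Gamma)$ is the graph of the monotone map $\Xi$. This curve is differentiable exactly where $\Xi$ has a derivative in $[0,\infty]$.

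**Theorem 2.** *In this situation, if $\rho,\bar\rho$ are not gap-isospectral, the non-differentiability set of $\mathcal G(\partial\Gamma)$ has dimension $h_{\max(\tau,\bar\tau)}<1$.*

**Corollary 3.** *Let a closed surface group divide a strictly convex set $\Omega\subset\mathbb P(\mathbb R^3)$ that is not an ellipse. The non-differentiability set of the flag curve $\{(x,T_x\partial\Omega):x\in\partial\Omega\}$ has dimension equal to the topological entropy of the Hilbert geodesic flow.*

### Previous results

Theorem 2 and Corollary 3 are Theorem B and Corollary A of Pozzetti–Sambarino [PS]. Their main result, Theorem A, is the displayed chain of Theorem 1 with "$\dim\mathcal G(\mathcal H^b)=h$" replaced by
$$bh\le\dim\mathcal G(\mathcal H^b)\le\min\{h,\ bh+1-b\}. \tag{2}$$
They also assume that the representations are $\mathbb R$-irreducible and not gap-isospectral and, over $\mathbb H$, that the Zariski closures have no compact factors. All statements quoted from [PS] refer to the arXiv version.

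Their proof is the only one I know in this generality. It uses the Zariski closures and Benoist's theorems to obtain non-arithmeticity of periods. It then uses the critical hypersurface to choose a Patterson–Sullivan measure, and ergodicity of a directional flow to show that this measure gives full mass to $\mathcal H^b$.

Earlier, Kim–Minsky–Oh [KMO] obtained bounds with the same gap of a factor $b$ for convex cocompact subgroups of $\mathrm{SO}(n,1)$. Non-differentiability sets of conjugacies between expanding interval maps were treated by thermodynamic formalism in [JKPS].

### What is new

Our proof of Theorem 1 uses none of that machinery. Its inputs are textbook hyperbolic geometry, the mass distribution principle, and the basic properties of Anosov boundary maps stated in §3. No result of [PS] is used. In particular, we do not need, and do not reprove, their Theorems C and D on Zariski closures and hyperplane conicality.

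Theorem 1 has fewer hypotheses than Theorem A and gives the exact dimension. It implies (2) whenever $b=1$ or $h\le1$. In the remaining case $b<1<h$, it implies every assertion of Theorem A except the bound $bh+1-b$, which it shows to be false. That case does occur (§7). With $\xi(\mathcal H^b)$ in place of $\mathcal G(\mathcal H^b)$, all of (2) always holds.

The Cantor set is modelled on that of Bishop–Jones [BJ], and the steering rule is the one in Riemann's rearrangement theorem. Related results on bounded Birkhoff sums in symbolic dynamics appear in [FS, GJK].

## 2. Lengths, gluing and shadows

We write $\lesssim$ and $\asymp$ for inequality and equality up to multiplicative constants. Let $(\cdot|\cdot)$ be the Gromov product at the identity, extended upper semicontinuously to $\Gamma\cup\partial\Gamma$. Fix $\delta\ge1$ such that
$$(x|z)\ge\min\{(x|y),(y|z)\}-\delta$$
on $\Gamma\cup\partial\Gamma$. For each $x\in\partial\Gamma$ fix a geodesic ray $(x_n)$ from the identity to $x$. See [CDP] for background.

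Call $f:\Gamma\to\mathbb R$ *almost additive* if, for each $Q$, the error $f(\gamma\eta)-f(\gamma)-f(\eta)$ is bounded on the pairs with $(\gamma^{-1}|\eta)\le Q$. Such a function changes by $O(1)$ when its argument is multiplied on either side by a generator. In particular $f(\gamma)=O(|\gamma|+1)$.

Call $f$ a *length* if in addition $f(\gamma)\ge c|\gamma|-C$ for some $c,C>0$. Then $0<h_f<\infty$, and $h_f$ is the abscissa of convergence of $\sum_\gamma e^{-sf(\gamma)}$. Also $f(x_m)\le f(x_n)+O(1)$ for $m\le n$.

A metric $D$ on $\partial\Gamma$ is *adapted* to the length $f$ if, for $x\ne y$,
$$D(x,y)\asymp e^{-f(x_n)},\qquad n=\lfloor(x|y)\rfloor. \tag{3}$$

The following standard lemma replaces concatenation of words.

**Lemma 4.** *There is an integer $R$ such that for all $\gamma,\eta\in\Gamma$ some $w$ with $|w|\le R$ satisfies $|\gamma w\eta|\ge|\gamma|+|\eta|-R$.*

*Proof.* Otherwise there are $\gamma_j,\eta_j$ with $(\gamma_j^{-1}|w\eta_j)\to\infty$ for every fixed $w$. Along a subsequence, $\gamma_j^{-1}$ and $\eta_j$ converge to the same boundary point $z$, and $wz=z$ for all $w$. This is impossible in a non-elementary group. ∎

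Choose such a $w$ for each pair and put $\gamma*\eta=\gamma w\eta$. For every almost additive $f$,
$$f(\gamma*\eta)=f(\gamma)+f(\eta)+O(1),\qquad (\gamma\,|\,\gamma*\eta)\ge|\gamma|-R. \tag{4}$$
By the second inequality, $\gamma*\eta$ and $|\gamma|$ determine $\gamma$ up to bounded distance. Hence *gluing is boundedly many-to-one on pairs with a prescribed value of $|\gamma|$*, uniformly in that value.

Fix three distinct boundary points. Given any two points of $\Gamma\cup\partial\Gamma$, one of the three has Gromov product $O(1)$ with both. Apply this to $\gamma^{-1}$ and $\gamma^{-1}x$, and translate by $\gamma$. For arbitrary $\gamma$ we get a point $y_\gamma\in\partial\Gamma$ with $(y_\gamma|\gamma)\ge|\gamma|-O(1)$. For $\gamma=x_n$ we get:
$$\text{for all }x\text{ and }n\text{ there is }y\in\partial\Gamma\text{ with }(x|y)=n+O(1). \tag{5}$$

Define the *shadow*
$$S(\gamma)=\{x\in\partial\Gamma:(x|\gamma)\ge|\gamma|-r\}.$$
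Here $r\ge R+\delta$ is fixed so large that $S(\gamma)$ contains every $y\in\partial\Gamma$ with $(y|y_\gamma)\ge|\gamma|$. Shadows are compact and nonempty, and $x\in S(x_n)$. If $x\in S(\gamma)$, then $\gamma$ is within distance $2(r+\delta)$ of $x_{|\gamma|}$. So the shadows with $|\gamma|=n$ cover $\partial\Gamma$ with bounded multiplicity. For a metric adapted to $f$, (3) gives
$$\operatorname{diam}S(\gamma)\lesssim e^{-f(\gamma)},\qquad S(\gamma)\supset\text{a ball about }y_\gamma\text{ of radius}\gtrsim e^{-f(\gamma)}. \tag{6}$$

## 3. The linear algebra

Let $U_k(A)$ be the span of the $k$ longest axes of the image of the unit ball under a matrix $A$. We use these basic facts about a $k$-Anosov representation [GW, GGKW, BPS]:

- $\xi^k$ is continuous, injective and equivariant;
- $\xi^k(x)\cap\xi^{N-k}(z)=0$ for $x\ne z$;
- $U_k(\rho\gamma_j)\to\xi^k(x)$ whenever $\gamma_j\to x\in\partial\Gamma$.

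The next lemma is a form of the local conformality found in [PSW]; compare also [Ts].

**Lemma 5.** *If $\rho$ is locally conformal, then $\tau$ is a length and $d$ is adapted to it.*

*Proof.* We write $\gamma$ for $\rho\gamma$. The singular value decomposition gives $\|\gamma v\|\ge\sigma_k(\gamma)\operatorname{dist}(v,U_{N-k}(\gamma^{-1}))$. Let $k\in\{1,p\}$. If $\gamma_j^{-1}\to z$, and subspaces $V_j$ converge to a subspace meeting $\xi^{N-k}(z)$ trivially, it follows that
$$\|\gamma_jv\|\gtrsim\sigma_k(\gamma_j)\|v\|\qquad(v\in V_j). \tag{7}$$
To prove a uniform estimate, it suffices to prove it along a subsequence of any given sequence. Both estimates below are immediate if one of the group elements stays bounded, so we assume that these elements converge to boundary points.

*Almost additivity.* Let $(\gamma_j^{-1}|\eta_j)$ be bounded, with $\gamma_j^{-1}\to z$ and $\eta_j\to x$. Then $x\ne z$, so (7) applies to $V_j=U_k(\eta_j)$. The min–max principle, applied to the subspace $\eta_j^{-1}V_j$, gives
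$$\sigma_k(\gamma_j\eta_j)\gtrsim\sigma_k(\gamma_j)\sigma_k(\eta_j).$$
This holds for $k=1,p$, hence for $k=1,2$. Since $\sigma_1\sigma_2$ is submultiplicative, both inequalities are two-sided. So $\tau$ is almost additive, and it is a length by the Anosov condition.

*Adaptedness.* Put $\gamma=x_n$ with $n=\lfloor(x|y)\rfloor$. The three points $\gamma^{-1}$, $x'=\gamma^{-1}x$ and $y'=\gamma^{-1}y$ have pairwise Gromov products $O(1)$. In particular $d(x',y')\asymp1$. Along a sequence, we may assume that these three points converge to distinct boundary points.

Take unit vectors $v\in\xi(x')$ and $w\in\xi(y')$. By (7) with $k=1$, we have $\|\gamma v\|\asymp\|\gamma w\|\asymp\sigma_1(\gamma)$. By (1), estimate (7) with $k=p$ applies to the plane spanned by $v,w$. The singular values $s_1\ge s_2$ of $\gamma$ on this plane therefore satisfy $s_1\gtrsim\sigma_1(\gamma)$ and $s_2\gtrsim\sigma_p(\gamma)=\sigma_2(\gamma)$. Also $s_i\le\sigma_i(\gamma)$ by min–max. Comparing areas,
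$$\sin d(x,y)=\frac{s_1s_2}{\|\gamma v\|\,\|\gamma w\|}\sin d(x',y')\asymp e^{-\tau(\gamma)}.$$
Over $\mathbb C$ or $\mathbb H$, the identity follows by comparing real volumes and taking the $(\dim_{\mathbb R}\mathbb K)$-th root. ∎

## 4. The Cantor set

**Proposition 6.** *Let $D$ be adapted to a length $f$. Let $u$ be almost additive, with $|u(\gamma*a)-u(\gamma)-u(a)|\le K$ for all $\gamma,a$. Suppose*
$$0<s<\min\{h_f(u\ge K),\ h_f(u\le-K)\}.$$
*Then there is $X\subset\partial\Gamma$ with $\dim_DX\ge s$ and $\sup_{x\in X,\,n\ge0}|u(x_n)|<\infty$.*

*Proof.* **Children.** Let $A=\{a:u(a)\ge K,\ f(a)\le t\}$, and let $C$ bound the error for $f$ in (4). For each $\gamma$, the map $a\mapsto\gamma*a$ is boundedly many-to-one. Its values on $A$ have $O(t)$ different word lengths, and only $O(1)$ of them have word length less than $|\gamma|+\delta$.

Discard those, keep the most frequent word length, and pass to a maximal separated subset. This gives a set $T_+(\gamma)\subset\gamma*A$ whose elements

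- have a common word length, at least $|\gamma|+\delta$;
- are at mutual distance greater than $2(r+2\delta)$;
- number at least $c(\#A-O(1))/t$, with constants independent of $\gamma$ and $t$.

Since $s<h_f(u\ge K)$, we can fix $t$ so that $\#T_+(\gamma)\ge e^{s(t+C)}$ for all $\gamma$. Define $T_-(\gamma)$ in the same way from $\{u\le-K\}$, with its own $t$. Then
$$\#T_\pm(\gamma)\ge e^{s(f(\gamma')-f(\gamma))}\quad\text{and}\quad\pm(u(\gamma')-u(\gamma))\ge0\qquad\text{for }\gamma'\in T_\pm(\gamma). \tag{8}$$
From now on constants may depend on the two values of $t$.

**Steering.** Grow a tree from the identity. The children of $\gamma$ are $T_+(\gamma)$ if $u(\gamma)<0$, and $T_-(\gamma)$ otherwise. A child is at bounded distance from its parent, so the increments of $u$ are bounded. They are nonnegative when $u<0$ and nonpositive when $u\ge0$. Hence $u$ is bounded on the tree.

**Nesting.** If $\gamma'$ is a child of $\gamma$ and $x\in S(\gamma')$, then (4) gives
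$$(x|\gamma)\ge\min\{|\gamma'|-r,\ |\gamma|-R\}-\delta\ge|\gamma|-r.$$
So $S(\gamma')\subset S(\gamma)$, and the shadows along each infinite branch meet in a single point. Let $X$ be the set of these points. For $x\in X$, every $x_n$ is within bounded distance of a vertex of the branch. Thus $u(x_n)$ is uniformly bounded.

**Separation.** Let $\gamma',\gamma''$ be distinct children of $\gamma$, of word length $m$. Then $(\gamma'|\gamma'')<m-r-2\delta$. For $x\in S(\gamma')$ and $y\in S(\gamma'')$, hyperbolicity forces $(x|y)<m$. Therefore
$$D(x,y)\gtrsim e^{-f(\gamma')}\asymp e^{-f(\gamma)}. \tag{9}$$

**Mass.** Give the root mass $1$, and divide the mass of each vertex equally among its children. By (8), the vertex $\gamma$ receives mass $\lesssim e^{-sf(\gamma)}$. This defines a probability measure $\nu$ on $X$ without atoms. If $Y\subset X$ has at least two points, let $\gamma$ be the last vertex common to all their branches. By (9),
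$$\nu(Y)\lesssim e^{-sf(\gamma)}\lesssim(\operatorname{diam}Y)^s.$$
The mass distribution principle gives $\dim_DX\ge s$. ∎

Now let $D,\bar D$ be adapted to lengths $f,g$. Put
$$u=f-g,\qquad h=h_{\max(f,g)},\qquad E=\{x:\liminf_n|u(x_n)|<\infty\}.$$
By (3),
$$\bar D(x,y)/D(x,y)\asymp e^{u(x_n)},\qquad n=\lfloor(x|y)\rfloor. \tag{10}$$
By (5), $E$ is therefore exactly the set of $x$ at which this ratio stays bounded away from $0$ and $\infty$ along some sequence $y_k\to x$.

**Proposition 7.**

(a) *The dimension of $\partial\Gamma$ is $h_f$ for $D$, and $\max\{h_f,h_g\}$ for $\max(D,\bar D)$.*

(b) *If $h<\min\{h_f,h_g\}$, then $E$ has dimension $h$ for each of $D$, $\bar D$ and $\max(D,\bar D)$.*

*Proof.* (a) For the upper bounds, cover $\partial\Gamma$ by the shadows with $|\gamma|=n$ and use (6). For the lower bounds, apply Proposition 6 to the zero function, with $K=0$.

(b) For every $m$, the set $\{x:\liminf|u(x_n)|<M\}$ is covered by the shadows with $|\gamma|\ge m$ and $|u(\gamma)|<M$. In all three metrics these have diameter $\lesssim e^Me^{-\max(f,g)(\gamma)}$. The sum of the $s$-th powers of these diameters converges for $s>h$. Taking the union over $M\in\mathbb N$ gives $\dim E\le h$.

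For the lower bound, splitting $\Gamma$ according to the sign of $u$ gives
$$h=\max\{h_f(u\ge0),\ h_g(u\le0)\}.$$
By symmetry, assume $h=h_f(u\ge0)$. Since $h_f>h$, we must have $h_f(u\le0)=h_f>h$.

The function $u$ is unbounded above and below, since otherwise $h$ would equal $h_g$ or $h_f$. Let $K$ be as in Proposition 6, and fix $a$ with $u(a)\ge2K$. The map $\gamma\mapsto\gamma*a$ sends $\{u\ge0\}$ into $\{u\ge K\}$, is boundedly many-to-one, and changes $f$ by $O(1)$. So $h_f(u\ge K)\ge h$. Likewise $h_f(u\le-K)\ge h$.

For each $0<s<h$, Proposition 6 now gives $X\subset E$ with $\dim_DX\ge s$. By (10), the three metrics are bi-Lipschitz equivalent on $X$. ∎

## 5. The intersection hypothesis and the proof of Theorem 1

It remains to derive the strict inequality in Proposition 7(b) from the hypothesis on intersections. We do this by counting. The first lemma is in the spirit of Bowen's uniqueness argument [Bo2]; for hyperbolic metrics, compare [CT].

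**Lemma 8.** *For lengths $f,g$ there is $\lambda$ such that $h_f(|g-\lambda f|\ge\varepsilon f)<h_f$ for every $\varepsilon>0$.*

*Proof.* Give $\gamma$ the weight $e^{-h_ff(\gamma)}$. For $v\in\{f,g\}$ and $|s|\le1$, put
$$Z_n(s)=\sum_{|\gamma|=n}e^{-h_ff(\gamma)+sv(\gamma)}.$$
Cutting geodesic words gives $Z_{n+m}\lesssim Z_nZ_m$. For $n,m\ge R$, gluing gives
$$Z_nZ_m\lesssim\sum_{|j|\le R}Z_{n+m+j}\lesssim Z_{n+m-R}.$$
Fekete's lemma, applied to $(Z_n)$ and to $(Z_{n+R})$, yields
$$Z_n(s)\asymp e^{nP(s)}\quad\text{uniformly in }n\text{ and }|s|\le1. \tag{11}$$
The function $P$ is convex by Hölder's inequality. Also $P(0)=0$, because $h_f$ is the abscissa of convergence and $f\asymp|\cdot|$ outside a finite set.

We claim that the one-sided derivatives $\alpha=P'(0^-)$ and $\beta=P'(0^+)$ agree. Let $\nu_n$ be the image of the weights on $\{|\gamma|=n\}$ under $\gamma\mapsto v(\gamma)/n$. These measures have bounded mass and lie on a fixed compact interval. By (11) with $s=t/n$, every subsequential weak limit $\nu$ satisfies
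$$c\le\int e^{t(y-\beta)}\,d\nu(y)\le C\qquad\text{for all }t>0,$$
where $c,C>0$ are the constants in (11). Let $t\to\infty$. The upper bound gives $\nu((\beta,\infty))=0$, and then the lower bound gives $\nu(\{\beta\})\ge c$. Using negative $t$, we similarly get $\nu(\{\alpha\})\ge c$. So for every $\varepsilon>0$ and all large $n$, the $\varepsilon$-neighbourhoods of $\alpha$ and $\beta$ each have $\nu_n$-mass at least $c/2$.

Fix $\theta\in(0,1)$. Glue the elements of word length $\lfloor\theta n\rfloor$ with $v/|\cdot|$ within $\varepsilon$ of $\alpha$ to those of word length $n-\lfloor\theta n\rfloor$ with $v/|\cdot|$ within $\varepsilon$ of $\beta$. For large $n$, the resulting elements have word length in $[n-R,n+R]$, and have $v/n$ within $2\varepsilon$ of $\theta\alpha+(1-\theta)\beta$. Their total weight is at least a constant $c'>0$ *independent of $\theta$ and $\varepsilon$*.

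If $\alpha<\beta$, take $k$ values of $\theta$, then $\varepsilon$ small and $n$ large. The $k$ resulting sets are disjoint, so
$$kc'\le\sum_{|j|\le R}Z_{n+j}(0)=O(1).$$
This fails for large $k$, which proves the claim.

Put $a_v=P'(0)$. For $0<s\le1$, the total weight of $\{|\gamma|=n,\ |v(\gamma)-a_vn|\ge\varepsilon n\}$ is at most
$$e^{-s\varepsilon n}\big(e^{-sa_vn}Z_n(s)+e^{sa_vn}Z_n(-s)\big).$$
For small $s$ this decays exponentially in $n$. So the union of these sets over $n$ has $f$-growth rate less than $h_f$. Since $f$ is a length, $a_f>0$, and $\lambda=a_g/a_f$ works. ∎

The second lemma is standard; compare [CK].

**Lemma 9.** *All but finitely many conjugacy classes have a representative $\gamma$ with $f(\gamma)=\ell_f(\gamma)+O_f(1)$ for every length $f$. Moreover, $\limsup_{t\to\infty}\frac1t\log\#\mathcal C_t(f)=h_f$.*

*Proof.* Call $\gamma\ne1$ *axial* if the path $\bigcup_{k\in\mathbb Z}\gamma^k[1,\gamma]$ is a $(Q,Q)$-quasigeodesic, for a large fixed $Q$. For such $\gamma$ we have $f(\gamma^{k+1})=f(\gamma^k)+f(\gamma)+O(1)$ for $k\ge0$, so $\ell_f(\gamma)=f(\gamma)+O(1)$.

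By the local-to-global principle for quasigeodesics [CDP, Ch. 3], the following elements are axial once they are long enough:

- a shortest element of a conjugacy class;
- the element $\gamma w$, where $\gamma*\gamma=\gamma w\gamma$, because $|(\gamma w)^2|\ge2|\gamma w|-4R$.

The first item gives the representatives and the upper bound on $\#\mathcal C_t(f)$.

If $\gamma$ and $a^{-1}\gamma a$ are both axial, the Morse lemma puts $a$ within bounded distance of some $\gamma^k[1,\gamma]$. Replacing $a$ by $\gamma^{-k}a$, we see that $\gamma$ has $O(|\gamma|)$ axial conjugates. The second item then gives $\#\mathcal C_{t+O(1)}(f)\gtrsim\#\{f\le t\}/t$ for large $t$. ∎

**Proposition 10.** *If $f,g$ are lengths and $I_f(g)>1$, then $h_{\max(f,g)}<h_f$.*

*Proof.* By Lemmas 8 and 9, the classes in $\mathcal C_t(f)$ with $|\ell_g/\ell_f-\lambda|>2\varepsilon$ have growth rate less than $h_f$. They therefore form a vanishing proportion of $\mathcal C_t(f)$ along a sequence $t\to\infty$. The ratios $\ell_g/\ell_f$ are bounded, so $\lambda=I_f(g)>1$.

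Choose $1<\kappa<\lambda$. An element with $\max(f,g)\le t$ satisfies $g\le\kappa f$ or $f\le t/\kappa$. By Lemma 8,
$$h_{\max(f,g)}\le\max\{h_f(g\le\kappa f),\ h_f/\kappa\}<h_f.\qquad∎$$

**Proof of Theorem 1.** By Lemma 5, the metrics $D=d^b$ and $\bar D=\bar d$ are adapted to the lengths $f=b\tau$ and $g=\bar\tau$. By (10) and (5), $E=\mathcal H^b$. The hypothesis on $b$ says that $I_f(g)>1$ and $I_g(f)>1$. Proposition 10 gives
$$h<\min\{h_f,h_g\}=\min\{h_\tau/b,\ h_{\bar\tau}\}.$$

By Proposition 7(b), $\mathcal H^b$ has dimension $h$ for $d^b$, for $\bar d$ and for $\max(d^b,\bar d)$. Its dimension for $d$ is therefore $bh$. Since
$$\bar d\le\max(d,\bar d)\lesssim\max(d^b,\bar d),$$
its dimension for the product metric $\max(d,\bar d)$ is $h$. Finally, Proposition 7(a), applied to $\tau,\bar\tau$, gives $\dim\mathcal G(\partial\Gamma)=\max\{h_\tau,h_{\bar\tau}\}$. ∎

## 6. Non-differentiability

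This section does not use Lemma 8 or Proposition 10.

**Proof of Theorem 2.** Parametrize both limit circles by arc length, oriented so that $\Xi$ is increasing, and identify $\partial\Gamma$ with the first circle. The arc-length metrics are bi-Lipschitz to $d$ and $\bar d$, so they are adapted to $\tau$ and $\bar\tau$. Proposition 7(a) gives $h_\tau=h_{\bar\tau}=1$.

Put $u=\tau-\bar\tau$, and let $J_\gamma$ be the component of $S(\gamma)$ containing $y_\gamma$. By (6), this arc and its image have lengths
$$|J_\gamma|\asymp e^{-\tau(\gamma)},\qquad|\Xi J_\gamma|\asymp e^{-\bar\tau(\gamma)}. \tag{12}$$

*Step 1: $\Xi$ has no finite nonzero derivative.* This is a zooming argument in the tradition of [Tu]. Suppose $\Xi'(x)=c\in(0,\infty)$. Fix $a\in\Gamma$ and put $J_n=J_{x_n*a}$. By (4), every $y\in J_n$ has $(x|y)\ge n-O(1)$. So $J_n$ lies within distance $O(e^{-\tau(x_n)})$ of $x$, and differentiability gives
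$$|\Xi J_n|=c|J_n|+o(e^{-\tau(x_n)}).$$
Since $|J_n|\asymp e^{-\tau(a)}e^{-\tau(x_n)}$, we get $|\Xi J_n|/|J_n|\to c$. By (12) and (4), for all large $n$,
$$u(x_n)+u(a)=\log c+O(1),$$
with $O(1)$ independent of $a$. Subtracting the same relation for $a=1$ shows that $u$ is bounded. Then $\ell_\tau=\ell_{\bar\tau}$, contrary to hypothesis.

*Step 2: the non-differentiability set is $\mathcal G(E)$.* If $x\notin E$, then $u(x_n)$ tends to $+\infty$ or to $-\infty$, because its increments are bounded. By (10), $\Xi'(x)$ is $\infty$ or $0$. If $x\in E$, a derivative at $x$ would have to be finite and nonzero, which Step 1 excludes.

*Step 3: the strict inequality.* Put $H=(\tau+\bar\tau)/2$ and $W_n=\sum_{|\gamma|=n}e^{-H(\gamma)}$. The arcs $J_\gamma$ with $|\gamma|=n$ have bounded overlap. By (12), both $\sum_{|\gamma|=n}e^{-\tau(\gamma)}$ and $\sum_{|\gamma|=n}e^{-\bar\tau(\gamma)}$ are $O(1)$.

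A monotone function has a finite derivative almost everywhere, so Step 1 gives $\Xi'=0$ almost everywhere. By (10) and (5), $u(x_n)\to-\infty$ for almost every $x$. For fixed $M$, almost every point therefore lies in only finitely many arcs $J_\gamma$ with $u(\gamma)\ge-M$. Bounded overlap and dominated convergence give
$$\varepsilon_n:=\sum_{|\gamma|=n,\ u(\gamma)\ge-M}e^{-\tau(\gamma)}\longrightarrow0.$$

In $W_n$, use $e^{-H}=e^{u/2}e^{-\tau}$ on the terms with $u<-M$, and Cauchy–Schwarz on the rest. This gives $W_n\lesssim e^{-M/2}+\sqrt{\varepsilon_n}$, so $W_n\to0$. Cutting geodesic words gives $W_{n+m}\lesssim W_nW_m$, so the decay is exponential. Consequently
$$h_{\max(\tau,\bar\tau)}\le h_H<1=h_\tau=h_{\bar\tau}.$$
Proposition 7(b) and Step 2 finish the proof. ∎

**Proof of Corollary 3.** Let $\rho:\Gamma\to\mathrm{SL}(3,\mathbb R)$ be the holonomy and $\bar\rho$ its dual. We use the following classical facts.

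- The curve $\partial\Omega$ and its dual are strictly convex and $C^1$. The representation $\rho$ is $1$-Anosov, and $\xi^1,\xi^2$ parametrize $\partial\Omega$ and its tangent lines [Be2, GW].
- The group $\rho(\Gamma)$ is Zariski dense, since $\Omega$ is not an ellipse [Be1].
- The Hilbert geodesic flow is Anosov [Be2], so its entropy is the growth rate of its closed orbits [Bo1].

By strict convexity, no three points of either curve are collinear. So $\rho,\bar\rho$ are $(1,1,2)$-hyperconvex, and $\mathcal G(\partial\Gamma)$ is the flag curve. If they were gap-isospectral, every $\rho(\gamma)$ would have middle eigenvalue $\pm1$. Then $\det(\rho(\gamma)^2-1)$ would vanish on $\Gamma$, contradicting Zariski density. Thus Theorem 2 applies.

The closed orbits have lengths $\ell_H$, so the entropy is $h_H$ by Lemma 9. We already know that $h_{\max(\tau,\bar\tau)}\le h_H$. For the reverse inequality we use the symmetry $\bar\tau(\gamma)=\tau(\gamma^{-1})$.

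By pigeonhole, there is $A\subset\{H\le t\}$ with $\#A\gtrsim\#\{H\le t\}/t^3$ on which $|\cdot|$, $\lfloor\tau\rfloor$ and $\lfloor\bar\tau\rfloor$ are constant. For $a_1,a_2\in A$,
$$\tau(a_1*a_2^{-1})=\tau(a_1)+\bar\tau(a_2)+O(1)\le2t+O(1),$$
and the same bound holds for $\bar\tau(a_1*a_2^{-1})$. There are $\gtrsim(\#A)^2$ such elements, so $h_{\max(\tau,\bar\tau)}\ge h_H$. ∎

Step 3 also recovers Crampon's inequality $h_H<1$ [Cr] for surfaces.

## 7. The term $bh+1-b$

We show that $b<1<h$ can occur under all the hypotheses of [PS, Theorem A]. Nothing above depends on this example.

A convex cocompact representation into $\mathrm{SO}_0(3,1)\subset\mathrm{SL}(4,\mathbb R)$ is locally conformal with $p=3$, and $\tau$ is displacement in hyperbolic $3$-space. Take a closed quasi-Fuchsian surface group $\Gamma_0$ that is not Fuchsian. It acts irreducibly on $\mathbb R^4$, and its critical exponent exceeds $1$ [Bo3].

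By Klein combination, choose a loxodromic $a$ such that $\Gamma=\langle\Gamma_0,a\rangle$ is convex cocompact and is the free product of $\Gamma_0$ and $\langle a\rangle$. Let $\bar\rho$ be the inclusion. Let $\rho$ be the identity on $\Gamma_0$ and send $a$ to $a^2$. Both are faithful, convex cocompact and irreducible. Since $\rho(\Gamma)\subset\bar\rho(\Gamma)$, we have $h_\tau\le h_{\bar\tau}$.

The two length spectra agree on $\Gamma_0$ and differ on $a$, so they are not proportional. For non-proportional spectra, the intersection inequality [Bu, BCLS] states that
$$I_\tau(\bar\tau)>h_\tau/h_{\bar\tau}>1/I_{\bar\tau}(\tau).$$
Hence some $b<1$ is admissible. On $\Gamma_0$ we have $\max(b\tau,\bar\tau)=\tau$, so $h>1$. Theorem 1 gives
$$\dim\mathcal G(\mathcal H^b)=h>bh+1-b.$$

The argument for that bound in [PS, §5.4] covers a set of diameter about $e^{-b\tau}$ by $e^{(1-b)\tau}$ balls of radius $e^{-\tau}$. This count is valid on a $C^1$ curve but not on a general limit set. Their Theorem B and Corollary A have $b=1$ and are unaffected.
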